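# Approximation–Recourse Trade-offs for Fully Dynamic Capacitated $k$-Center and $k$-Median

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fully dynamic clustering, clients arrive and leave, and we have to maintain $k$ centers that serve the current clients at low cost. The number of centers opened or closed per update is called the recourse. We consider the capacitated setting, in which a center may serve at most $L$ clients.

Without capacities, a constant approximation ratio can be maintained with constant recourse for $k$-Center and with polylogarithmic recourse for $k$-Median. We show that neither result survives the addition of capacities. Already on the real line with $L=2$, any constant ratio requires amortized recourse $k^{\Omega(1)}$, even for a randomized algorithm that knows all updates in advance. For capacitated $k$-Center, we determine the trade-off: for every recourse $R$ above a constant times $\log^2 k$, the best possible ratio is $\Theta(1+\log k/\log R)$. If $s$ additional centers are allowed, the same holds with $k/(s+1)$ in place of $k$. For capacitated $k$-Median, the best ratio lies between this quantity and its square root.

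Our lower bound uses one periodic update sequence that moves single clients across nested intervals. A client changes the imbalance between demand and capacity by one, whereas a center changes it by two, and we show that the resulting errors add up over the scales. The matching algorithm combines a hierarchy of solutions due to Bhattacharya et al. with a rounding argument of Li.

## 1 Introduction

In capacitated clustering, we are given a set $P$ of clients located in a metric space $(X,d)$, a number $k$, and a capacity $L$. We place $k$ centers in $X$ and assign every client to a center so that no center receives more than $L$ clients. In the $k$-Center problem we minimize the *radius*, that is, the largest distance between a client and its center. In the $k$-Median problem we minimize the sum of these distances. We write $\mathrm{OPT}_q(P)$ for the optimum cost with at most $q$ centers. A set of centers is *proper* if they sit on distinct clients of $P$.

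In this paper, the set of clients changes over time. It is initially empty, and each *update* inserts or deletes one client. We denote by $P_t$ the set after $t$ updates and assume $|P_t|\le kL$. After each update, the algorithm outputs a multiset of centers. Its *recourse* is the size of the symmetric difference between consecutive outputs. Reassigning clients is free.

An algorithm has *ratio* $\alpha\ge1$ if, for every $t$, its expected cost is at most $\alpha\cdot\mathrm{OPT}_k(P_t)$. It has *amortized recourse* $R$ if its expected total recourse over the first $T$ updates is at most $RT+c$, where $c$ does not depend on $T$.

The uncapacitated problems are well understood. Lattanzi and Vassilvitskii [11] introduced consistent clustering for streams of insertions, and Fichtenberger et al. [6] obtained nearly optimal recourse for $k$-Median in that model. For fully dynamic $k$-Center, Łącki et al. [10] achieved a constant ratio with constant recourse, and Forster and Skarlatos [7] reduced the recourse to a single swap per update. For fully dynamic $k$-Median, Bhattacharya et al. [3] obtained ratio $O(1/\varepsilon)$ with recourse $\tilde O(k^\varepsilon/\varepsilon)$. This trade-off turned out to be avoidable: Bhattacharya, Costa and Farokhnejad [2] achieved a constant ratio with polylogarithmic recourse, and Fan [5] recently gave worst-case guarantees.

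For the static capacitated problems, Khuller and Sussmann [8] gave a $6$-approximation for $k$-Center. For $k$-Median, a ratio of $O(\log k)$ is known [1], and Li [12] obtained a constant ratio with $(1+\varepsilon)k$ centers. We are not aware of earlier bounds on the number of center changes for either capacitated problem.

Lower bounds on recourse are known for related assignment problems, such as fully dynamic load balancing [9] and online matching on the line [4]. Those bounds count reassignments, so they do not apply here. This leaves the question whether good capacitated centers can be kept as stable as good uncapacitated ones.

**Our results.** We answer this question in the negative and quantify the loss. To include bi-criteria algorithms, we allow the output to contain $k+s$ centers, where $0\le s<k$, and still compare with $\mathrm{OPT}_k$. Throughout, we set
$$K=\frac{k}{s+1}.$$
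The standard problem is the case $s=0$, where $K=k$. Logarithms are to base $2$.

First, in Section 3, we prove our main result, a lower bound.

**Theorem 1.** *Let $X$ be the real line and $L=2$. Let $R\ge1$, and let $h\ge1$ be an integer with $(14hR)^h\le K/2$. There is a fixed update sequence on which every algorithm with at most $k+s$ centers and amortized recourse $R$ has ratio at least*
$$\frac h{40}-\frac12\quad\text{for $k$-Center,}\qquad\qquad \frac{\sqrt h}{61600}-\frac18\quad\text{for $k$-Median.}$$

Thus, ratio $\alpha$ requires recourse $K^{\Omega(1/\alpha)}/O(\alpha)$ for $k$-Center and $K^{\Omega(1/\alpha^2)}/O(\alpha^2)$ for $k$-Median. The algorithm may be randomized, know the whole sequence, take unlimited time, and place its centers anywhere. The solutions we compare it with are proper.

Next, in Section 4, we give an algorithm for arbitrary metrics and any capacity $L$. It uses a static $\gamma$-approximation algorithm as a subroutine.

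**Theorem 2.** *Let $B\ge2$ be an integer and $h=\lceil\log_B(2K)\rceil$. For both capacitated problems, there is an algorithm that uses at most $k+s$ centers, respects the capacities, and has ratio $2\gamma h$ and amortized recourse $18hB$. For $k$-Center, the centers can be kept proper at ratio $4\gamma h$. Apart from the subroutine, the algorithm is deterministic and runs in polynomial time per update.*

If running time is not restricted, we can take $\gamma=1$. In polynomial time, we have $\gamma=12$ for $k$-Center (see Section 2) and $\gamma=O(\log k)$ for $k$-Median [1]. For capacitated $k$-Center, we obtain, for example, ratio $O(1/\varepsilon)$ with recourse $O(k^\varepsilon/\varepsilon)$ using exactly the budget $k$. With $(1+\varepsilon)k$ centers and $\varepsilon\le1/2$, both the ratio and the recourse are $O(\log(1/\varepsilon))$.

For $k$-Center, the two theorems match.

**Corollary 1.** *There is a constant $c_0$ such that, for $K\ge4$ and $R\ge c_0\log^2K$, the best ratio achievable for capacitated $k$-Center with $k+s$ centers and amortized recourse $R$, in the worst case over metrics and capacities, is*
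$$\Theta\!\left(1+\frac{\log K}{\log R}\right).$$

Our algorithm uses the hierarchy of lazily rebuilt solutions of Bhattacharya et al. [3]. To pass from one level to the next under capacities, we use an argument that Li [12] gave for reducing hard to soft capacities. Theorem 1 shows that the trade-off produced by this hierarchy cannot be avoided once capacities are present.

The lower bound collects a fixed amount of error from each of many well-separated scales. This idea goes back to the work of Roth [14] and Schmidt [15] on irregularities of distribution. Square-root growth over scales also underlies the lower bound of Peserico and Scquizzato [13] for online matching on the line. We need no result from these three papers.

## 2 Solutions and Projections

In this section, we present the two tools used by our algorithm.

**Preliminaries.** A *solution* for $P$ is a pair $S=(A,\sigma)$. Here $A$ is a finite set of centers located at points of $X$, possibly several at one point, and $\sigma\colon P\to A$ assigns at most $L$ clients to each center. The *trivial solution* gives every client its own center at its location and has cost $0$.

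Statements about $\mathrm{cost}(S)$ apply to both objectives unless we name one of them. We assume that optimal solutions exist, as they do for finite $X$ and for the line. A client that is deleted and inserted again counts as a new client.

The first lemma, a form of the lazy-update principle of [3], says that one spare center compensates for one update.

**Lemma 1.** *Let $t'\le t$, $q'\ge k$ and $q\ge q'+(t-t')$. Then $\mathrm{OPT}_q(P_{t'})\le\mathrm{OPT}_{q'}(P_t)$.*

*Proof.* Take an optimal solution for $P_t$ with at most $q'$ centers and drop the clients outside $P_{t'}$. Give each of the at most $t-t'$ clients in $P_{t'}\setminus P_t$ its own center. The cost does not increase. ∎

The second lemma lets us discard centers from a solution. For $k$-Median, it is essentially Theorem 1.2 of Li [12]. We include the proof, since we also need it for the radius.

**Lemma 2.** *Let $S=(A,\sigma)$ and $S^*=(A^*,\tau)$ be solutions for $P$, and let $q\ge|A^*|$. We can compute in polynomial time a solution $S'=(A',\sigma')$ for $P$ with*
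$$A'\subseteq A,\qquad |A'|=\min\{q,|A|\},\qquad \mathrm{cost}(S')\le\mathrm{cost}(S)+2\,\mathrm{cost}(S^*).$$

*Proof.* Let $E=\{(\tau(p),\sigma(p)):p\in P\}\subseteq A^*\times A$. Consider the polytope of all $z\in\mathbb R^E_{\ge0}$ with
$$\sum_a z_{ba}=|\tau^{-1}(b)|\quad\text{for each } b\in A^*,\qquad\qquad \sum_b z_{ba}\le L\quad\text{for each } a\in A.$$
It contains the vector that counts the clients $p$ with $(\tau(p),\sigma(p))=(b,a)$. As a transportation polytope, it has integral vertices. Let $z$ be a vertex that minimizes $\sum z_{ba}\,d(b,a)$.

The support of $z$ is a forest, and each of its trees contains at most one center of $A$ with load below $L$. Otherwise, we could perturb $z$ in both directions along a cycle or along a path between two such centers.

Consider a tree that has at least one edge and contains $n$ centers of $A$ and $n^*$ centers of $A^*$. Its total load is greater than $(n-1)L$ and at most $n^*L$, so $n\le n^*$. Hence, at most $|A^*|$ centers of $A$ have positive load. We obtain $A'$ by extending them arbitrarily to the required size.

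For each $b\in A^*$, we distribute the clients in $\tau^{-1}(b)$ so that $z_{ba}$ of them go to $a$. This respects the capacities. For $k$-Median, the cost is at most
$$\mathrm{cost}(S^*)+\sum_{(b,a)\in E}z_{ba}\,d(b,a)\le\mathrm{cost}(S^*)+\sum_{p\in P}d(\tau(p),\sigma(p))\le 2\,\mathrm{cost}(S^*)+\mathrm{cost}(S).$$
For $k$-Center, every edge of $E$ has length at most $\mathrm{cost}(S^*)+\mathrm{cost}(S)$. Each client travels at most $\mathrm{cost}(S^*)$ plus the length of one such edge. ∎

We call $S'$ the *projection* of $S^*$ onto $S$. Projecting an optimal solution onto the trivial solution gives a proper solution of cost at most $2\,\mathrm{OPT}_q(P)$. The algorithm of Khuller and Sussmann [8] returns a proper solution whose radius is at most $6$ times that of the best proper one. It therefore gives $\gamma=12$.

## 3 Lower Bound for Capacitated $k$-Center and $k$-Median

In this section, we prove Theorem 1. Let $B$ be the smallest even integer that is at least $4h(1+2R)$. Then $4\le B\le14hR$, and hence $B^h\le K/2$. We set
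$$W=\left\lfloor\frac{k}{2B^h}\right\rfloor,\qquad\text{so that}\qquad W\ge s+1\quad\text{and}\quad \frac k4\le WB^h\le\frac k2 .$$

### 3.1 Constructing the Update Sequence.

Take $W$ complete $B$-ary trees of height $h$. This forest has $n_\ell=WB^\ell$ nodes at depth $\ell$, and its number $I$ of inner nodes is at most $n_h/3$.

**Placing the forest on the line.** We represent each node by a sequence of *marks*. A leaf consists of one mark, called a *probe*. An inner node $v$ consists of the following, in this order:

1. a mark $v^-$;
2. the marks of its first $B/2$ children;
3. a mark $v^+$;
4. the marks of its remaining children.

We concatenate the sequences of the roots and put the marks on the points $3/2,5/2,7/2,\dots$. The *span* of a node is the smallest closed interval that contains its marks. Distinct nodes of the same depth have disjoint spans.

We put one *fixed client* on each of the points $1,2,\dots,2k-I$. There are $n_h+2I$ marks, and $n_h+3I\le2n_h\le k$, so every mark lies between two fixed clients. In addition, every inner node $v$ has one *mobile client*, which sits on $v^-$ or on $v^+$. In total, there are $2k$ clients.

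**Moving the clients.** We first insert all clients, with each mobile client on its left mark. Then we perform *moves* $0,1,2,\dots$. A move of a node $v$ deletes its mobile client and inserts it on the other of the marks $v^-$ and $v^+$.

We number the nodes at each depth from $0$. Move $i$ acts on the node at depth $\ell=i\bmod h$ that has number $\lfloor i/h\rfloor\bmod n_\ell$. Consequently, any
$$p_\ell=hn_\ell$$
consecutive moves contain exactly one move of each node at depth $\ell$. By *state $i$* we mean the moment just before move $i$.

**Lemma 3.** *In every state, there is a proper solution with $k$ centers that has radius at most $1$ and total distance at most $k$.*

*Proof.* Consecutive clients on the line are at distance at most $1$. Pair the clients from left to right and open a center on the left client of each pair. ∎

### 3.2 Counting Split Pairs.

Fix an algorithm as in Theorem 1. Let $C_i$ be its multiset of centers in state $i$, and let $r_i$ be its recourse during the two updates of move $i$. Below, "left of" is always meant strictly.

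**Definition 1.** The *imbalance* at a probe $x$ in state $i$ is
$$f_i(x)=\#\{\text{clients left of }x\}-2\cdot\#\{\text{centers of }C_i\text{ left of }x\}.$$
The *label* $\lambda_i(u)$ of a node $u$ is the minimum of $f_i$ over the probes of $u$ in the case of $k$-Center, and the mean of $f_i$ over these probes in the case of $k$-Median.

In this subsection, we use only one property of labels: adding a constant to $f_i$ on all probes of $u$ adds that constant to the label of $u$.

**Definition 2.** For each inner node at depth $\ell$ and each $a\le B/2$, its $a$-th child $u$ and its $(a+B/2)$-th child $u'$ form an *$\ell$-pair*. The pair is *split* in state $i$ if $|\lambda_i(u)-\lambda_i(u')|\ge1/2$. We denote by $\pi_{\ell,i}$ the fraction of the $n_\ell B/2$ $\ell$-pairs that are split in state $i$, and we set $\Pi_i=\sum_{\ell=0}^{h-1}\pi_{\ell,i}$.

One move of a node affects all $B/2$ pairs of its children. The algorithm cannot afford to react inside each of them, which leads to the following lemma.

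**Lemma 4.** *There is a state $i$ with $\mathbb E[\Pi_i]\ge h/5$.*

*Proof.* We say that move $i$ *disturbs* a node $u$ if it is a move of $u$ or of a descendant of $u$, or if $C_i$ and $C_{i+1}$ differ at a point in the span of $u$. At each depth, move $i$ disturbs at most $1+r_i$ nodes.

Consider an $\ell$-pair $(u,u')$ with parent $v$. Suppose that none of the moves $i,\dots,i+p_\ell-1$ disturbs $u$ or $u'$. During these moves, the imbalance on the probes of $u$ and $u'$ changes as follows.

- A change of a center happens outside both spans. It adds an even constant on the probes of $u$ and an even constant on the probes of $u'$.
- A move of a proper ancestor of $v$ adds the same constant on all probes of $v$.
- The unique move of $v$ adds $\pm1$ on the probes of $u$ and $0$ on those of $u'$.
- All other moves have no effect on these probes.

Therefore, the difference of the labels of $u$ and $u'$ changes by an odd integer. It follows that the pair is split in state $i$ or in state $i+p_\ell$. Counting the disturbed pairs, we obtain
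$$\pi_{\ell,i}+\pi_{\ell,i+p_\ell}\ \ge\ 1-\frac{2}{n_\ell B}\sum_{j=i}^{i+p_\ell-1}(1+r_j).$$
We sum this over $i=0,\dots,M-1$. Each term $1+r_j$ appears at most $p_\ell=hn_\ell$ times, so
$$p_\ell+2\sum_{i<M}\pi_{\ell,i}\ \ge\ M-\frac{2h}{B}\sum_{j<M+p_\ell}(1+r_j).$$
Since a move consists of two updates, the last sum has expectation at most $(1+2R)M+O(1)$ as $M\to\infty$. By the choice of $B$,
$$\liminf_{M\to\infty}\frac1M\sum_{i<M}\mathbb E[\pi_{\ell,i}]\ \ge\ \frac12\left(1-\frac{2h(1+2R)}{B}\right)\ge\frac14 .$$
Summing over the $h$ values of $\ell$ proves the claim. ∎

### 3.3 Relating Split Pairs to the Cost.

We now fix a state and an outcome of the random choices of the algorithm, and we drop the index $i$. We also fix any feasible assignment of the clients to the centers.

For a probe $x$, let $\varphi(x)$ be the net number of clients that cross $x$ from left to right. That is, $\varphi(x)$ is the number of clients left of $x$ whose center is not left of $x$, minus the number of clients right of $x$ whose center is left of $x$. Let $e(x)$ be the unused capacity of the centers left of $x$. For a root $v$, let $e_v$ be the difference between the values of $e$ at the last and the first probe of $v$.

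**Lemma 5.** *The following holds:*

1. *We have $f=\varphi-e$, and the average of $e_v$ over the roots is at most $2$.*
2. *The radius is at least $|\varphi(x)|/2$ for every probe $x$.*
3. *The total distance is at least $\frac12\sum_x|\varphi(x)|$, where the sum ranges over the probes.*

*Proof.* The centers left of $x$ serve $\#\{\text{clients left of }x\}-\varphi(x)$ clients, which gives $f=\varphi-e$. The function $e$ is non-decreasing, and the total unused capacity is at most $2(k+s)-2k=2s$. Hence $\sum_v e_v\le2s\le2W$, and Claim 1 follows.

At least $|\varphi(x)|$ clients cross $x$ from the same side. Their distances to $x$ are distinct positive multiples of $1/2$. This gives Claim 2.

There is no client in the open interval $(x-\frac12,x+\frac12)$. Every client that crosses $x$ therefore travels at least $1/2$ inside this interval. The intervals of distinct probes are disjoint, which gives Claim 3. ∎

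**The radius.** Every depth with many split pairs widens the range of the imbalance.

**Lemma 6.** *For $k$-Center, the radius $\rho$ satisfies $\rho\ge\Pi/8-1/2$.*

*Proof.* Let $\mathrm{osc}(u)$ be the maximum of $f$ minus its minimum over the probes of $u$. Consider a pair $(u,u')$ with parent $v$. The maximum over $v$ is at least the average of the maxima over $u$ and $u'$. The minimum over $v$ is at most the smaller of $\lambda(u)$ and $\lambda(u')$. Thus,
$$\mathrm{osc}(v)\ \ge\ \frac{\mathrm{osc}(u)+\mathrm{osc}(u')}2+\frac{|\lambda(u)-\lambda(u')|}{2}.$$
The labels are integers, so the last term is at least $1/2$ for a split pair.

Let $\omega_\ell$ be the average of $\mathrm{osc}$ over the nodes at depth $\ell$. Averaging over all $\ell$-pairs gives $\omega_\ell\ge\omega_{\ell+1}+\pi_\ell/2$. Since $\omega_h=0$, we obtain $\omega_0\ge\Pi/2$.

On the other hand, Lemma 5 gives $\mathrm{osc}(v)\le4\rho+e_v$ for every root $v$, and hence $\omega_0\le4\rho+2$. ∎

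**The total distance.** For $k$-Median, we have to bound the typical imbalance rather than the largest one. Here the contributions of different depths may partly cancel.

**Lemma 7.** *For $k$-Median, the total distance is at least $k\left(\dfrac{\Pi}{12320\sqrt h}-\dfrac18\right)$.*

*Proof.* Choose a leaf uniformly at random. Let $x$ be its probe and let $v_0,\dots,v_h$ be the path from its root to the leaf. In this proof, probabilities refer only to this choice.

Since the labels are means, $Y_\ell=\lambda(v_\ell)-\lambda(v_0)$ is a martingale with $Y_0=0$. We set $D=\mathbb E|Y_h|$. In a split pair, at least one of the two labels differs from the label of the parent by $1/4$ or more. Therefore,
$$\Pr\big[\,|Y_{\ell+1}-Y_\ell|\ge1/4\,\big]\ge\pi_\ell/2 .$$

Consider the convex function $\psi(y)=\sqrt{y^2+h}$. For $|y|\le2\sqrt h$, we have
$$\psi''(y)=\frac{h}{(y^2+h)^{3/2}}\ge\frac1{12\sqrt h}.$$
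The quantity $\psi(y')-\psi(y)-\psi'(y)(y'-y)$ is non-negative and grows as $y'$ moves away from $y$. If $|y|\le\sqrt h$ and $|y'-y|\ge1/4$, it is therefore at least
$$\frac12\cdot\frac1{16}\cdot\frac1{12\sqrt h}=\frac1{384\sqrt h}.$$
By Jensen's and Markov's inequalities, $\Pr[|Y_\ell|>\sqrt h]\le D/\sqrt h$. Using the martingale property, we get
$$\mathbb E\big[\psi(Y_{\ell+1})-\psi(Y_\ell)\big]\ \ge\ \frac1{384\sqrt h}\left(\frac{\pi_\ell}2-\frac D{\sqrt h}\right).$$
We sum over $\ell$ and use $\psi(y)-\psi(0)\le|y|$. This yields
$$D\ge\frac{\Pi}{768\sqrt h}-\frac D{384},\qquad\text{that is,}\qquad D\ge\frac{\Pi}{770\sqrt h}.$$

It remains to relate $D$ to the cost. Let $\bar\varphi(v_0)$ be the mean of $\varphi$ over the probes of $v_0$. By Claim 1 of Lemma 5,
$$|Y_h|=|f(x)-\lambda(v_0)|\le|\varphi(x)|+|\bar\varphi(v_0)|+e_{v_0},$$
and hence $D\le2\,\mathbb E|\varphi(x)|+2$. There are $n_h\ge k/4$ probes. By Claim 3 of Lemma 5, the total distance is at least
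$$\frac k8\,\mathbb E|\varphi(x)|\ \ge\ \frac k8\left(\frac D2-1\right),$$
and the claim follows. ∎

*Proof of Theorem 1.* Consider the state given by Lemma 4. For $k$-Center, Lemma 6 shows that the expected radius is at least $h/40-1/2$. For $k$-Median, Lemma 7 shows that the expected total distance is at least $k(\sqrt h/61600-1/8)$. By Lemma 3, the optimum costs are at most $1$ and $k$, respectively. ∎

## 4 Algorithm for Capacitated $k$-Center and $k$-Median

In this section, we prove Theorem 2. We maintain $h$ solutions. The higher ones have more centers and are recomputed less often, and each solution is obtained from the one above it by discarding centers.

### 4.1 Building a Hierarchy of Solutions.

For $j=0,\dots,h$, we define
$$m_j=\left(\lfloor s/2\rfloor+1\right)B^j\qquad\text{and}\qquad q_j=k+m_j-1 .$$
Since $m_0\ge(s+1)/2$ and $B^h\ge2K$, we have $m_h\ge k$.

For each *level* $j=0,\dots,h-1$, we store a solution $S_j=(A_j,\sigma_j)$ for the current clients. We let $S_h$ denote the current trivial solution. Initially, all solutions are empty. We process update $t$ in three steps.

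1. **Patch** every level $j<h$. If a client is inserted, give it a new center at its own location. If a client is deleted, remove it from the assignment.
2. For $j=h-1,\dots,0$ in this order, **rebuild** level $j$ if $m_j$ divides $t$. To do so, compute a $\gamma$-approximate solution for $P_t$ with at most $q_j$ centers. Let $S_j$ be its projection onto $S_{j+1}$, given by Lemma 2 with $q=q_j$.
3. **Output** $A_0$.

Let $t_j=m_j\lfloor t/m_j\rfloor$ be the time of the last rebuild of level $j$, where time $0$ counts as a rebuild. We have $t-t_j\le m_j-1$, and a patch adds at most one center. Hence, after every update,
$$|A_j|\le k+2(m_j-1)\qquad\text{for } j<h. \tag{1}$$
In particular, the output has at most $k+s$ centers.

**Lemma 8.** *For $j<h$, let $\theta_j=\mathrm{OPT}_{q_j}(P_{t_j})$. After every update $t$, the following holds:*

1. $\theta_{h-1}\le\dots\le\theta_0\le\mathrm{OPT}_k(P_t)$.
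2. $\mathrm{cost}(S_j)\le2\gamma(h-j)\,\theta_j$ *for every $j<h$.*

*Proof.* Both $t_j$ and $t_{j+1}$ are multiples of $m_j$. Therefore, $0\le t_j-t_{j+1}\le m_{j+1}-m_j=q_{j+1}-q_j$. Moreover, $t-t_0\le q_0-k$. Claim 1 follows from Lemma 1.

We prove Claim 2 by induction over the steps of the algorithm. A patch does not increase the cost. When level $j$ is rebuilt, $S_{j+1}$ has cost at most $2\gamma(h-j-1)\theta_j$. For $j=h-1$, this holds because $S_h$ has cost $0$. For smaller $j$, it follows from the induction hypothesis and Claim 1. By Lemma 2, the projection adds at most $2\gamma\theta_j$. ∎

### 4.2 Bounding the Recourse.

We state the bound in a form that also covers the modification in Section 4.3.

**Lemma 9.** *Suppose that every level $j<h$ carries a set $Q_j$, initially empty, with the following properties:*

- *(i) After every update, $|Q_j|\le k+2(m_j-1)$.*
- *(ii) A patch changes $Q_j$ by at most two elements.*
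- *(iii) Right after a rebuild of level $j<h-1$, we have $Q_j\subseteq Q_{j+1}$ and $|Q_j|=\min\{q_j,|Q_{j+1}|\}$.*

*Then the total change of $Q_0$ during the first $T$ updates is at most $18hBT$.*

*Proof.* Let $j<h-1$. Right after a rebuild of level $j$, Properties (i) and (iii) give $|Q_j\triangle Q_{j+1}|\le2m_{j+1}-m_j$. Level $j+1$ is rebuilt only together with level $j$, and each patch increases the difference by at most $4$. Thus, after every update,
$$|Q_j\triangle Q_{j+1}|\le2m_{j+1}+3m_j\le4m_{j+1}.$$
Summing this geometric sequence, we get $|Q_0\triangle Q_j|\le8m_j$ for every $j<h$.

Consider an update that rebuilds exactly the levels $0,\dots,j-1$.

- If $j=0$, then $Q_0$ changes by at most $2$.
- If $0<j<h$, then $Q_j$ changes by at most $2$, so $Q_0$ changes by at most $8m_j+2+8m_j\le17m_j$.
- If $j=h$, then $Q_0$ changes by at most $2(k+s)\le4k\le17m_h$.

For each $j\ge1$, there are at most $T/m_{j-1}$ such updates. The total change is therefore at most $2T+17hBT\le18hBT$. ∎

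### 4.3 Moving the Centers to Current Clients.

So far, a center may stay at the location of a deleted client. For $k$-Center, we now show how to avoid this.

At each level, every center $a$ receives a *representative* $\mathrm{rep}(a)\in P_t$, and distinct centers of one level have distinct representatives. A center that is created for a client, in a patch or in the trivial solution, is represented by that client. In a rebuild, the retained centers keep the representatives that they have at the level above.

When a patch deletes the representative of a center $a$, we run the following procedure at that level:

1. If $a$ serves no client, remove $a$ and stop.
2. Otherwise, choose a client $p$ served by $a$ and set $\mathrm{rep}(a)=p$.
3. If $p$ represented another center $a'$, repeat the procedure with $a'$. Otherwise, stop.

A center that passes Step 2 is represented by one of its own clients. No other center takes that client later in the same run, so the procedure terminates. In total, the set of representatives loses the deleted client and gains at most one client. Only centers without clients are removed, so (1) and Lemma 8 remain valid.

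**Lemma 10.** *For $k$-Center, every center $a$ at level $j<h$ satisfies $d(a,\mathrm{rep}(a))\le2\gamma(h-j)\,\theta_j$ after every update.*

*Proof.* We use induction over the steps of the algorithm. A representative chosen in a patch is served by $a$, so the bound follows from Claim 2 of Lemma 8. A representative inherited in a rebuild is either at distance $0$ or satisfies the bound of level $j+1$. That bound is no larger, by Claim 1 of Lemma 8. ∎

We are ready to prove the remaining two results.

*Proof of Theorem 2.* By (1) and Lemma 8, the output $A_0$ has at most $k+s$ centers and cost at most $2\gamma h\cdot\mathrm{OPT}_k(P_t)$. The sets $Q_j=A_j$ satisfy the conditions of Lemma 9, which bounds the recourse.

To obtain proper centers for $k$-Center, we output the representatives of level $0$, and $\mathrm{rep}(a)$ serves the clients of $a$. By Lemmas 8 and 10, the radius is at most $4\gamma h\cdot\mathrm{OPT}_k(P_t)$. The sets of representatives of the levels also satisfy the conditions of Lemma 9. ∎

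*Proof of Corollary 1.* For the upper bound, we apply Theorem 2 with $B=\lceil R^{1/3}\rceil$. Then $h=O(1+\log K/\log R)$ and $h\le2\log K$. If $c_0$ is large enough, the recourse $18hB$ is at most $R$.

For the lower bound, let
$$h=\left\lfloor\frac{\log(K/2)}{\log(14R\log K)}\right\rfloor .$$
If $h\ge1$, then $h\le\log K$ implies $(14hR)^h\le K/2$, so Theorem 1 applies. Since $R\ge c_0\log^2K$, we have $\log(14R\log K)=O(\log R)$. Together with $\alpha\ge1$, this gives $\alpha=\Omega(1+\log K/\log R)$. ∎

## 5 Concluding Remarks and Open Questions

We showed that capacities make clustering inherently less stable: a constant ratio needs polynomial recourse, and polynomial recourse suffices. For $k$-Center, the ratio is determined up to a constant factor whenever the recourse is at least $c_0\log^2K$. Additional centers help exactly by replacing $k$ with $k/(s+1)$.

For $k$-Median, our bounds do not match. In the same range of $R$, the best ratio lies between $\Omega\big(\sqrt{\log K/\log R}\big)$ and $O(1+\log K/\log R)$. Our upper bound also loses the factor $\gamma$ in polynomial time and may keep centers at the locations of deleted clients. It would be interesting to know whether the square root is the correct answer.

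Our lower bound is proved for $L=2$, and we have not determined how the trade-off depends on large $L$. We also leave open the range of very small recourse, in particular the best ratio for constant $R$. Finally, Lemma 2 relies on all centers having the same capacity, and we do not know whether Theorem 2 extends to non-uniform capacities.
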